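\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}

\title[Almost holomorphic fibrations of symplectic varieties]
{On almost holomorphic fibrations of non-compact symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an almost holomorphic Lagrangian fibration is holomorphic
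along every compact limit of its fibres, once the base is replaced by
the cycle space. The total space may be singular and non-compact: it
suffices that it be quasi-projective, or K\"ahler and holomorphically
convex. We deduce that every almost holomorphic fibration of a compact
K\"ahler symplectic variety, Lagrangian or not, is holomorphic over a
suitable base. An example shows that the first result fails for
non-compact limits.
\end{abstract}
\maketitle

\section{Introduction}

Three definitions are needed to state the results. A variety means an
irreducible reduced complex space, compact or not.

\begin{defn}
A normal variety is \emph{symplectic} if its smooth locus carries a
holomorphic symplectic form $\omega$ whose pull back extends
holomorphically to a resolution \cite{Be}.
\end{defn}

\begin{defn}
A meromorphic map $f:X\dashrightarrow S$ from a normal variety is an
\emph{almost holomorphic fibration} if it restricts to a proper
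surjective holomorphic map $X^\circ\to S^\circ$, with connected fibres,
between dense Zariski open subsets. For a Cartier divisor $D_S$ on $S$,
the Weil divisor $f^*D_S$ is obtained by pulling back to a resolution of
the graph and pushing forward to $X$.
\end{defn}

\begin{defn}
The general fibres of such an $f$ form an open subset of an irreducible
component of the Barlet space of compact cycles of $X$. Let $B$ be the
normalization of this component. For $b\in B$, the support $X_b$ of the
corresponding cycle is called a \emph{limit fibre}. We write $\Gamma$
for the normalization of $\{(x,b)\mid x\in X_b\}$, with its projections
\[
\xymatrix{X & \Gamma \ar[l]_{e}\ar[r]^{g} & B.}
\]
\end{defn}

The map $g$ is proper and equidimensional, and $e$ is an isomorphism
over a dense open set. Our main result says that $e$ cannot contract
anything near a limit fibre around which the situation is symplectic.

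\begin{theorem}\label{main}
Let $X$ be a normal, holomorphically convex K\"ahler variety,
$f:X\dashrightarrow S$ an almost holomorphic fibration and $b\in B$.
Assume that some connected open neighbourhood $N$ of $X_b$ is a
symplectic variety, and that the general fibres contained in $N$ are
Lagrangian. Then $e$ is an isomorphism over a neighbourhood of $X_b$.
\end{theorem}

No symplectic form is required outside $N$. The theorem therefore applies
to compactifications on which $\omega$ has poles, and it has the
following global consequences.

\begin{corollary}\label{global}
Let $f:X\dashrightarrow S$ be an almost holomorphic fibration of a
symplectic variety whose general fibre is Lagrangian.
\begin{itemize}
\item[(1)] If $X$ is K\"ahler and holomorphically convex, for instance
projective over an affine variety, then $e$ is an isomorphism. Thus the
general fibres of $f$ are those of a proper, equidimensional,
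holomorphic fibration $X\to B$.
\item[(2)] If $X$ is quasi-projective and $f$ is rational, then $e$ is
an open embedding. Thus the limit fibres are pairwise disjoint, and their
union is an open subset of $X$ which is properly fibred over $B$.
\end{itemize}
\end{corollary}

In the compact case the condition on the fibres can be dropped as well.

\begin{theorem}\label{compact}
Let $f:X\dashrightarrow S$ be any almost holomorphic fibration of a
compact K\"ahler symplectic variety.
\begin{itemize}
\item[(1)] The map $e$ is an isomorphism.
\item[(2)] If the general fibre is Lagrangian and $D_S$ is an ample or
effective Cartier divisor on $S$, then $f^*D_S$ is $\Q$-Cartier and
semiample.
\end{itemize}
\end{theorem}

\begin{remark}
For a projective symplectic manifold, Corollary \ref{global} and the
nefness of $f^*D_S$ for ample $D_S$ are due to Matsushita
\cite[Theorem 1.1, Corollary 1.1]{Ma}. Irreducible symplectic manifolds
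had been treated in the non-projective case in \cite{COP,GLR1} and in
dimension four in \cite{GLR2}. Greb, Lehn and Rollenske observed that for
these manifolds the Lagrangian condition is automatic, see
\cite[Remark 1.2]{Ma}. Kamenova and Lehn \cite[\S 4]{KL} carried a
result of \cite{GLR1} on almost holomorphic fibrations over to singular
primitive symplectic varieties. The recent proofs of the SYZ conjecture
\cite{EM,OA} start from a nef line bundle on a compact manifold, and we
do not use them. We know of no earlier form of Corollary \ref{global} for
non-compact $X$, even when $X$ is smooth.
\end{remark}

\begin{remark}
Sacc\`a \cite{Sa} and Liu, Liu and Xu \cite{LLX} give conditions under
which a Lagrangian fibration extends to \emph{some} symplectic
compactification. By Corollary \ref{global}, a proper Lagrangian
fibration extends to \emph{every} K\"ahler symplectic compactification of
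its total space, after a change of the base.
\end{remark}

\begin{remark}
The proof in \cite{Ma} runs a global sequence of flops and examines the
last one. Ours takes place near one limit fibre. Its main step,
Claim \ref{zero}, is a residue computation on a one-parameter
degeneration. It may be regarded as a local form of the relation
$\alpha^{n+1}=0$ for isotropic classes on a compact hyperk\"ahler
$2n$-fold, due to Verbitsky and Bogomolov \cite{Bo}.
\end{remark}

The first example shows that Corollary \ref{global}\,(2) cannot be
improved to a statement about the whole of $X$.

\begin{example}\label{noncompact}
\emph{There is a smooth quasi-projective symplectic fourfold $X$ with an
almost holomorphic Lagrangian fibration $f:X\dashrightarrow\PP^2$ which
is not holomorphic over any normal birational model of $\PP^2$.}

Let $P_1=\PP^2$ and let $P_2$ be the smooth locus of $\PP(1,1,2)$. Both
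have homogeneous coordinates $x_0,x_1,x_2$ and contain the plane $x_0=1$,
whose coordinates we call $\xi_1,\xi_2$. The vector fields
$\partial/\partial\xi_j$ extend to $P_i$ and vanish along the ample
divisor $H_i=\{x_0=0\}$. As functions on the cotangent bundle they define
a morphism $z:T^*P_i\to\C^2$. It sends $T^*P_i|_{H_i}$ to $0$, and it
identifies the complement with the cotangent bundle of the $z$-plane,
symplectically for a suitable choice of sign.

Take two points $a_1\neq a_2$ of an abelian surface $A$. Choose Zariski
open neighbourhoods $A_i$ of $a_i$, each missing the other point, and
\'etale maps $A_i\to\C^2$ for which $a_i$ is the only preimage of $0$.
The symplectic manifold $X_i=A_i\times_{\C^2}T^*P_i$ contains $T^*A_i$
and equals it over $A_i\setminus\{a_i\}$. So $X_1$, $X_2$ and $T^*A$ glue
over $A$ to a symplectic manifold $X$. As $X_i\to A_i\times P_i$ is
affine, the divisor $X\setminus T^*A$ is ample over $A$, and $X$ is
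quasi-projective.

Let $f$ be given by the projection $T^*A=A\times\C^2\to\C^2\subset\PP^2$.
There are morphisms $J_i:A_i\to GL_2$ such that
\[
f|_{X_1}=[x_0:J_1(x_1,x_2)],\qquad f|_{X_2}=[x_0^2:J_2(x_0x_1,x_2)].
\]
The zero section of $T^*P_1$, placed over $a_1$, is a section of $f$ over
all of $\PP^2$. Hence, if $\lambda:\PP^2\dashrightarrow S'$ is birational,
$S'$ is normal and $\lambda\circ f$ is holomorphic, then $\lambda$ is
holomorphic and therefore an isomorphism. But $f$ is indeterminate on
$X_2$ along $x_0=x_2=0$.
\end{example}

The second example shows that Theorem \ref{main} and
Corollary \ref{global}\,(2), unlike Theorem \ref{compact}\,(1), need the
Lagrangian condition.

\begin{example}
Let $C$ be an elliptic curve, $P$ the blow-up of $C\times\C^2$ at a point
$(o,0)$, and $X=T^*P$. The quotient of $T^*(C\times(\C^2\setminus 0))$ by
$C$ defines an almost holomorphic fibration of $X$. The curves
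$C\times\{y\}$ in the zero section are among its fibres. When $y$ tends
to $0$ along a line, they tend to the strict transform of $C\times\{0\}$
together with a line in the exceptional plane, and this line depends on
the direction. So infinitely many limit fibres share a point.
\end{example}

We do not decide whether Corollary \ref{global}\,(1) holds for arbitrary
fibres when $X$ is not compact, and we do not treat non-K\"ahler
varieties.

\section{Proof of Theorem \ref{main}}

We refer to \cite{BM} for the basic properties of cycle spaces. Shrink
$S^\circ$ so that it is smooth and $X^\circ\to S^\circ$ is flat with
reduced fibres. Then $S^\circ$ is identified with a dense Zariski open
subset $B^\circ$ of $B$. A limit of fibres which meets $X^\circ$ is
itself a fibre, so
\begin{equation}\label{vertical}
e^{-1}(X^\circ)=g^{-1}(B^\circ)\cong X^\circ .
\end{equation}
The limit fibres are connected, so each lies in a fibre of the Remmert
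reduction of $X$. The corresponding cycles have constant volume. Hence
$e$ is proper by Bishop's theorem, and only finitely many points of $B$
give the same limit fibre. From now on $f$ stands for $g\circ e^{-1}$.

Let $I\subset X$ be the set over which the fibres of $e$ have positive
dimension. By Zariski's main theorem the fibres of $e$ are connected, $I$
has codimension at least two, and $e$ is an isomorphism over
$X\setminus I$. We have to show that $X_b\cap I=\emptyset$.

We may shrink $N$ around $X_b$, and we take it relatively compact. Put
$\dim X=2n$ and $V=\{v\in B\mid X_v\subset N\}$, an open neighbourhood of
$b$. Since $N$ is connected, the Lagrangian condition gives
\begin{equation}\label{commute}
f^*(da\wedge da')\wedge\omega^{n-1}=0
\end{equation}
wherever this is defined on $N$, for local holomorphic functions $a,a'$
on $B$. The cycle space of a K\"ahler space is K\"ahler \cite{Va,BV}, so
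we can fix a K\"ahler form $\eta$ on a neighbourhood of
$g(e^{-1}(\overline N))$. Smooth forms on a singular variety are local
restrictions of smooth forms under embeddings. We put
$dd^c=\frac{i}{2\pi}\partial\dbar$, and we often omit pull backs of forms
from the notation.

Two general facts will be used. First, symplectic singularities are
canonical, Gorenstein and rational \cite{Be}. Together with the
Grauert--Riemenschneider vanishing theorem \cite{Ta}, this shows that for
any resolution $Y$ of any symplectic variety of dimension $2n$ the maps
\begin{equation}\label{qis}
\omega^n:H^j(Y,\OO_Y)\longrightarrow H^j(Y,K_Y)\qquad(j\ge0)
\end{equation}
are bijective. Second, on a space with rational singularities, reflexive
forms have a pull back under every holomorphic map from a manifold. It is
functorial and extends the usual pull back \cite[Theorem 1.11]{KS}. It
respects wedge products, because it can be computed at general points by
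lifting to a resolution.

\begin{lemma}\label{rank}
Let $\nu$ be a holomorphic map of generic rank $r$ from a connected
manifold $R$ to a symplectic variety of dimension $2n$.
\begin{itemize}
\item[(1)] If $\alpha$ is a reflexive form of degree greater than $r$,
then $\nu^*\alpha=0$.
\item[(2)] If $\nu^*\omega=0$, then $r\le n$.
\item[(3)] If a holomorphic function $t\not\equiv0$ and a holomorphic
form $\beta$ on $R$ satisfy $dt\wedge\beta=0$, then $\beta$ restricts to
zero on every component of $\{t=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Near a general point, $\nu$ factors through a manifold of dimension $r$,
which gives (1). Multiplication by $\omega$ maps $(n-1)$-forms
isomorphically onto $(n+1)$-forms on the smooth locus. So under the
assumption of (2) every $(n+1)$-form pulls back to zero, and $r\le n$.
For (3), write $t=z^m$ at a general point of the component; then
$dz\wedge\beta=0$.
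\end{proof}

The next lemma is well known in the projective case \cite[Theorem 3]{Sc}.

\begin{lemma}\label{torus}
After shrinking $B^\circ$, the set $X^\circ$ is smooth, $f$ is a
submersion on it, and $X_v$ is a complex torus for $v\in V\cap B^\circ$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_n$ be coordinates at a general point $v\in V\cap B^\circ$
and let $F$ be the fibre over $v$ of the functorial resolution \cite{BiMi}
of $X^\circ$. The Hamiltonian vector fields $w_i$ of the $a_i$ are
holomorphic near $X_v$ by normality, and they lift to the resolution. By
\eqref{commute} they commute and are tangent to $F$. They are independent
at every point of $F$, since $\iota_{w_i}\omega=da_i$. So $F$ is a single
orbit of $\C^n$, hence a torus. The flows preserve the preimage of the
singular locus, so $F$ is disjoint from it. It remains to remove from
$B^\circ$ the images of the singular and critical points, which we now
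know to form a proper analytic subset.
\end{proof}

The current $f^*\eta$ need not have local potentials when $N$ is
singular. We repair this by a small modification. Modifications of this
kind are familiar in the K\"ahler minimal model program, see for instance
\cite{HLX}.

\begin{proposition}\label{small}
After shrinking $N$, there are a K\"ahler symplectic variety $N'$ and a
proper bimeromorphic map $\mu:N'\to N$ which contracts no divisor and is
an isomorphism over $N\setminus I$, with the following property. Put
$I'=\mu^{-1}(I)$. There are a smooth $(1,1)$-form $\Theta$ on $N'$ with
local potentials and a $\Theta$-plurisubharmonic function $\phi$ such that
\[
\Theta+dd^c\phi=f^*\eta\ \text{ on } N'\setminus I',\qquad
\{\phi=-\infty\}=I'.
\]
\end{proposition}

\begin{proof}
Let $U$ be a small Stein neighbourhood of $x\in N$ and $\nu:W\to U$ a
projective resolution on which $f$ becomes a holomorphic map $h$. Let
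$\mathcal H$ be the sheaf of real pluriharmonic functions. The vanishing
of $R^1\nu_*\OO_W$ and $R^2\nu_*\OO_W$ gives
\begin{equation}\label{classes}
(R^1\nu_*\OO_W^*)_x\otimes\R\cong H^2(\nu^{-1}(x),\R)
\cong(R^1\nu_*\mathcal H)_x .
\end{equation}
Every line bundle on $W$ has a non-zero section. So after shrinking $U$
there are an effective $\R$-divisor $G_W$ and a function $\chi$ with
$dd^c\chi=h^*\eta+[G_W]$. By \eqref{classes}, the germ of $G=\nu_*G_W$ at
any point is determined by $\eta$ up to $\R$-linear equivalence.

We use two results from the analytic version \cite{DHP,Fu} of
\cite{BCHM}. Near a given point, a klt variety has a small projective
$\Q$-factorialization \cite[Theorem 1.24]{Fu}, and a klt pair which is
projective and bimeromorphic over it has a relative log canonical model
\cite[Theorem 1.8]{Fu}. Take the $\Q$-factorialization of $U$, with a
small multiple of the strict transform of $G$ as boundary, and pass to
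the log canonical model. As $K_U\sim0$, we obtain a small projective map
$U'\to U$ such that the strict transform $G'$ of $G$ is $\R$-Cartier and
relatively ample. These properties characterize $U'$, so the local models
glue to $\mu:N'\to N$. Outside $I$ the divisor $G$ is locally
$\R$-principal, so $\mu$ is an isomorphism there. Since $\mu$ is small,
$N'$ is symplectic.

Write locally $G'=\sum r_j\operatorname{div}(s_j)$. The function
$\varphi=\chi-\sum r_j\log|s_j|^2$ satisfies $dd^c\varphi=f^*\eta$ outside
a set of codimension two, so it extends to a plurisubharmonic function
\cite{GR}. The difference of two such functions is pluriharmonic, hence
smooth \cite[Lemma 4.6.1]{BG}. Let $\phi$ be obtained from these functions
by a partition of unity, and put $\Theta=dd^c(\varphi-\phi)$. Over $U$ the
class of $-\Theta$ is that of the relatively ample divisor $G'$. Glue
positive representatives of this class by a partition of unity on $N$,
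and add a large multiple of the K\"ahler form of $X$. This shows that
$N'$ is K\"ahler after shrinking $N$.

Clearly $\phi$ is finite outside $I'$. Let $x'\in I'$ and $x=\mu(x')$. If
$\mu^{-1}(x)$ is not a point, it contains a compact curve through $x'$.
The degree of $\Theta$ on this curve is negative, so $\phi\equiv-\infty$
on it. Otherwise $\mu$ is an isomorphism over a neighbourhood of $x$, and
$dd^c(\varphi\circ\nu)-h^*\eta$ is an effective $\R$-divisor, on whose
support $\varphi\circ\nu=-\infty$. If $\varphi(x)$ were finite, $h^*\eta$
would be exact near $\nu^{-1}(x)$. Then $h$ would be constant on
$\nu^{-1}(x)$, contrary to $x\in I$.
\end{proof}

Choose a resolution $\pi:Y\to N'$, isomorphic over $X^\circ\cap N$, such
that $f$ becomes a holomorphic map $h:Y\to B$ and $\pi^{-1}(I')$ is a
simple normal crossing divisor. The map $h$ is proper over $V$. By
Proposition \ref{small} and the support theorem for closed positive
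currents,
\begin{equation}\label{E}
\Theta+dd^c\phi=h^*\eta+[E]\quad\text{on }Y,
\end{equation}
where $E$ is an effective $\R$-divisor with support $\pi^{-1}(I')$. This
divisor is $\pi$-exceptional. By \eqref{vertical} it lies over
$B\setminus B^\circ$; this is where almost holomorphy enters.

\begin{proposition}\label{all}
Let $v\in V$. If $X_v$ meets $I$, then $X_v\subset I$.
\end{proposition}

\begin{proof}
Choose a smooth function $\psi$ on $B$ with $\eta=dd^c\psi$ on a
neighbourhood $V_0\subset V$ of $v$. Put
\[
\eta_0=h^*(\eta-dd^c\psi),\qquad
\sigma=\tfrac{i}{2\pi}\,\partial(\phi-\psi\circ h).
\]
Then $\eta_0=0$ over $V_0$, and by \eqref{E}
\begin{equation}\label{sigma}
d\sigma=\dbar\sigma=\Theta-\eta_0-[E].
\end{equation}
Locally on $Y$, the form $\sigma$ is the sum of a smooth form and a
constant linear combination of the forms $dz_j/z_j$, where the $z_j$
define the components of $E$.

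Let $\Lambda$ be the contraction with the Poisson bivector, normalized so
that $\Lambda\omega=n$. It lowers the holomorphic degree by two and
commutes with $\dbar$. It preserves smooth forms on $N'$, because the
bracket of two holomorphic functions is holomorphic by normality. On the
smooth locus we have
\begin{align}
n\,\alpha\wedge\omega^{n-1}&=\Lambda(\alpha)\wedge\omega^n
&&\text{for $\alpha$ of type }(2,*),\label{two}\\
\alpha&\equiv\omega\wedge\Lambda\alpha\pmod{\omega^2}
&&\text{for $\alpha$ of type }(n+1,*).\label{middle}
\end{align}
Both follow from the Lefschetz decomposition. For \eqref{middle}, write
$\alpha=\sum_{r\ge1}\omega^r\wedge\alpha_r$ with $\alpha_r$ primitive;
then $\omega\wedge\Lambda\alpha=\sum r^2\omega^r\wedge\alpha_r$.

\begin{claim}\label{exact}
There are a smooth $(0,1)$-form $\gamma$ on $Y$ and a smooth function $u$
on $h^{-1}(V_0\cap B^\circ)$ such that
$\Lambda(\sigma\wedge\Theta)=\gamma+\dbar u$ on the latter set.
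\end{claim}

\begin{proof}
Consider $\Xi=n\,\sigma\wedge(\Theta+\eta_0)\wedge\omega^{n-1}$. We check
that it extends smoothly across $E$. Locally $\Theta+\eta_0$ is a sum of
terms $da\wedge\xi$, where $\xi$ is a smooth $(0,1)$-form and $a$ is a
holomorphic function on $N'$ or on $B$. It suffices to see that
$da\wedge\omega^{n-1}$ restricts to zero on each component of $E$. If $a$
comes from $N'$, this is Lemma \ref{rank}\,(1), since
$\dim I'\le 2n-2$. If $a$ comes from $B$, take a local function
$t\not\equiv0$ on $B$ which vanishes on $B\setminus B^\circ$. It vanishes
on $E$, and we conclude by \eqref{commute} and Lemma \ref{rank}\,(3).

By \eqref{commute} we have $\eta_0^2\wedge\omega^{n-1}=0$. So
\eqref{sigma} and \eqref{two} give
$\dbar\Xi=\Lambda(\Theta^2)\wedge\omega^n$ outside $E$, and hence on $Y$.
The injectivity of \eqref{qis} for $j=2$ yields a smooth form $\gamma_1$
on $Y$ with $\Lambda(\Theta^2)=\dbar\gamma_1$. Then
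$\Xi-\gamma_1\wedge\omega^n$ is $\dbar$-closed. By the surjectivity of
\eqref{qis} for $j=1$,
\[
\Xi=\gamma\wedge\omega^n+\dbar\upsilon
\]
with $\gamma$ and $\upsilon$ smooth on $Y$. Over $V_0\cap B^\circ$ the form
$\omega^n$ has no zero and $\Xi=\Lambda(\sigma\wedge\Theta)\wedge\omega^n$.
Put $u=\upsilon/\omega^n$.
\end{proof}

Choose a holomorphic arc $c:\Delta\to V_0$ with $c(0)=v$ and
$c(\Delta\setminus0)\subset B^\circ$. Let $M$ be a resolution of the
closure of $(\Delta\setminus0)\times_BY$ in $\Delta\times Y$. We take it
isomorphic over $\Delta\setminus0$, and such that the central fibre
$M_0=\sum m_iF_i$ of $t:M\to\Delta$ has simple normal crossings. The map
$t$ is proper, $\dim M=n+1$, and $M_0$ is connected and maps onto $X_v$.
The fibres $t\neq0$ are Lagrangian, so on $M$ we have $dt\wedge\omega=0$
and $\omega^2=0$. By Lemma \ref{rank}\,(3), $\omega|_{F_i}=0$ for all $i$.

The pull back of $E$ is a divisor $E_M=\sum c_iF_i$, and $c_i>0$ exactly
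when $F_i$ maps into $I'$. By \eqref{sigma}, $\Theta$ represents the class
of $E_M$. Let $\kappa$ be a K\"ahler form on $N'$. The proposition follows
by comparing the next two claims.

\begin{claim}\label{zero}
$E_M^2\cdot\kappa^{n-1}=0$.
\end{claim}

\begin{proof}
We omit wedge signs; for $n=1$ the terms containing $\kappa^{n-2}$ are
absent. On $h^{-1}(V_0\cap B^\circ)$ we have $\dbar\sigma=\Theta$. The form
$\Omega=\sigma\Theta\kappa^{n-1}$ has type $(n+1,n)$. Expanding the
contraction gives
\[
\Lambda\Omega=\Lambda(\sigma\Theta)\kappa^{n-1}
+(n-1)\Lambda(\sigma\kappa)\Theta\kappa^{n-2}
+\sigma\Lambda(\Theta\kappa^{n-1}).
\]
Apply Claim \ref{exact} to the first term, and the identity
$\Lambda(\sigma\kappa)\Theta=\dbar\bigl(\sigma\Lambda(\sigma\kappa)\bigr)
+\sigma\Lambda(\Theta\kappa)$ to the second. We obtain
\[
\Lambda\Omega=\gamma\kappa^{n-1}+\sigma\rho+\dbar\zeta,
\]
where
\[
\rho=(n-1)\Lambda(\Theta\kappa)\kappa^{n-2}+\Lambda(\Theta\kappa^{n-1}),
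\qquad
\zeta=u\kappa^{n-1}+(n-1)\sigma\Lambda(\sigma\kappa)\kappa^{n-2}.
\]
The form $\rho$ is smooth on all of $N'$.

Now pull back to $M\setminus M_0$. There $\omega^2=0$, and $\omega\zeta$
has the maximal holomorphic degree $n+1$. So \eqref{middle} gives
\[
\Omega=\omega\,\Lambda\Omega=\beta+d(\omega\zeta),\qquad
\beta=\omega\gamma\kappa^{n-1}+\omega\sigma\rho .
\]
The form $\sigma$ has only logarithmic poles along the $F_i$, and
$\omega|_{F_i}=0$. Hence $\omega\sigma$, and with it $\beta$, is smooth on
$M$. Integrate over the closed manifold $\{|t|=\varepsilon\}$. By
\eqref{sigma} and Stokes' theorem,
\[
\int_{|t|\le\varepsilon}\Theta^2\kappa^{n-1}-\int_{E_M}\Theta\kappa^{n-1}
=\int_{|t|=\varepsilon}\Omega
=\int_{|t|=\varepsilon}\beta=\int_{|t|\le\varepsilon}d\beta .
\]
The integrals over $\{|t|\le\varepsilon\}$ tend to zero with
$\varepsilon$, and the claim follows.
\end{proof}

\begin{claim}\label{negative}
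If $X_v$ meets $I$ and is not contained in $I$, then
$E_M^2\cdot\kappa^{n-1}<0$.
\end{claim}

\begin{proof}
As in Zariski's lemma, the relations $M_0\cdot F_i\cdot\kappa^{n-1}=0$ give
\[
E_M^2\cdot\kappa^{n-1}=-\sum_{i<j}m_im_j
\Bigl(\frac{c_i}{m_i}-\frac{c_j}{m_j}\Bigr)^2
\int_{F_i\cap F_j}\kappa^{n-1}.
\]
All the integrals are non-negative, so it is enough to find one non-zero
term. The image of $M_0$ in $N'$ is the central fibre of the irreducible
image of $M$ in $\Delta\times N'$. It is therefore of pure dimension $n$,
and it is connected. By assumption it meets $I'$ without lying in $I'$,
so one of its components $Z$ does the same. Choose $F_i$ mapping onto
$Z$. Then $c_i=0$.

The map $f$ is constant on $Z\setminus I'$. So the local potentials
$\varphi$ from Proposition \ref{small} are pluriharmonic on
$Z\setminus I'$, and they tend to $-\infty$ along $Z\cap I'$. If
$Z\cap I'$ had codimension at least two in $Z$, then $-\varphi$ would be
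locally bounded above on the normalization of $Z$ by \cite{GR}. Hence
$\dim Z\cap I'=n-1$. This set is the image of the union of the
$F_i\cap F_j$ with $c_j>0$. So $\int_{F_i\cap F_j}\kappa^{n-1}>0$ for one
such $j$.
\end{proof}

This proves Proposition \ref{all}.
\end{proof}

It remains to exclude that $I$ contains whole limit fibres. The Hermitian
form $\Phi$ in the next proof is, over $B^\circ$ and up to a constant, the
special K\"ahler metric of the integrable system \cite{Fr}.

\begin{proposition}\label{move}
Let $A$ be a non-empty analytic subset of $V$ which is disjoint from
$B^\circ$. Then some point of $g^{-1}(A)$ is isolated in its fibre of
$e|_{g^{-1}(A)}$.
\end{proposition}

\begin{proof}
Let $k=\dim A$. Since $e$ is finite on the fibres of $g$, we may assume
$k>0$. Take a resolution of $V$ on which the preimages of $A$ and of
$V\setminus B^\circ$ are normal crossing divisors, and a component of the
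first which dominates a $k$-dimensional component of $A$. Near a general
point of it we find a polydisc $Q$, with coordinates $(s_1,\dots,s_k,t)$,
such that $Q_0=\{t=0\}$ maps isomorphically onto an open subset of $A$ and
$Q\setminus Q_0$ maps to $B^\circ$.

Let $M$ now be a resolution of the closure of
$(Q\setminus Q_0)\times_B\Gamma$ in $Q\times\Gamma$, with projections
$p:M\to Q$ and $\nu:M\to N$. We take it isomorphic over $Q\setminus Q_0$,
and such that $p^{-1}(Q_0)=\bigcup R_j$ has simple normal crossings. After
moving the origin and shrinking $Q$, every stratum of this divisor is
submersive over $Q_0$, and the fibres $F_{j,q}$ of $R_j\to Q_0$ are
connected. Lemma \ref{rank}\,(3), applied to the slices where $s$ is
constant, shows that $\omega|_{F_{j,q}}=0$.

Locally on $M$ the $s_i$ are part of a coordinate system, and $t$ is a
monomial in the other coordinates. By a partition of unity we get smooth
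$(1,0)$-vector fields $w_i$ on $M$ which lift $\partial/\partial s_i$ and
are tangent to the $R_j$. Put $\alpha_i=\iota_{w_i}\omega$. The fibres of
$p$ are isotropic, so the restriction of $\alpha_i$ to a smooth fibre or
to $F_{j,q}$ is independent of the lift, hence holomorphic. Let $\kappa$
now be the K\"ahler form of $X$. For $q\in Q$ define
\[
\Phi_{il}(q)=\int_{p^{-1}(q)}\sqrt{-1}\,\alpha_i\wedge\bar\alpha_l
\wedge\kappa^{n-1},\qquad
\Psi(q)=\int_{p^{-1}(q)}\prod_{i=1}^k
\bigl(\sqrt{-1}\,\alpha_i\wedge\bar\alpha_i\bigr)\wedge\kappa^{n-k}.
\]
The fibres are counted with multiplicities, so these functions are
continuous. For $q\notin Q_0$ the fibre is a torus by Lemma \ref{torus}.
The $\alpha_i$ are invariant forms on it, and we may replace $\kappa$ by
the invariant form in its class. Linear algebra then gives
\begin{equation}\label{gram}
\Psi=C\det\Phi,
\end{equation}
where $C>0$ depends only on $n$, $k$ and the volume of the fibres. By
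continuity \eqref{gram} also holds on $Q_0$.

We show that $\Phi(q)$ is positive definite for some $q\in Q_0$. Let $J$
be the set of $j$ for which $\nu$ is generically finite on $F_{j,q}$. It
does not depend on $q$, since $\int_{F_{j,q}}\kappa^n$ does not. The
kernel of $\Phi(q)$ consists of the vectors whose associated $1$-forms
vanish on $F_{j,q}$ for all $j\in J$. This condition is holomorphic in
$q$. If the kernel were never zero, there would be a curve $L\subset Q_0$
tangent to it everywhere. Then $\omega$ would vanish on
$R_j\cap p^{-1}(L)$ for $j\in J$. By Lemma \ref{rank}\,(2), the
$n$-dimensional variety $\nu(F_{j,q})$ would not depend on $q\in L$. So
the limit fibre $\bigcup_{j\in J}\nu(F_{j,q})$ would be the same for
infinitely many points of $B$, which is impossible.

By \eqref{gram} we have $\Psi(q)>0$ at such a point. Hence, on some
$F_{j,q}$,
\[
\alpha_1\wedge\dots\wedge\alpha_k\wedge da_1\wedge\dots\wedge da_{n-k}\ne0
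\]
for suitable local holomorphic functions $a_l$ on $N$. On $R_j$ we have
$\omega\equiv\sum ds_i\wedge\alpha_i$ modulo the forms $ds_i\wedge ds_l$.
So $\omega^k\wedge da_1\wedge\dots\wedge da_{n-k}$ is non-zero on $R_j$. By
Lemma \ref{rank}\,(1), $\nu|_{R_j}$ has generic rank $n+k=\dim R_j$. This
map factors through $g^{-1}(A)$, whose dimension is also $n+k$. Therefore
$e$ is injective on some non-empty open subset of $g^{-1}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X_b$ meets $I$. Then $A=V\cap g(e^{-1}(I))$ is a non-empty
analytic subset of $V$, disjoint from $B^\circ$. By Proposition \ref{all},
\[
g^{-1}(A)=e^{-1}(I)\cap g^{-1}(V),
\]
so $g^{-1}(A)$ is open in $e^{-1}(I)$. The fibres of $e$ over $I$ are
connected and of positive dimension, so they have no isolated points. This
contradicts Proposition \ref{move}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
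For (1), apply Theorem \ref{main} with $N=X$ to every $b\in B$. The limit
fibres cover $X$, because $e$ is proper. For (2), choose a normal
projective compactification $\overline X$. Then $f$ is an almost
holomorphic fibration of $\overline X$; let
$\overline X\leftarrow\overline\Gamma\to\overline B$ be its family of
limit fibres. The space $B$ is the open subset of $\overline B$ formed by
the cycles contained in $X$, and $\Gamma$ is its preimage in
$\overline\Gamma$. Apply Theorem \ref{main} to $\overline X$, with $N=X$,
for every $b\in B$.
\end{proof}

\section{Proof of Theorem \ref{compact}}

A compact K\"ahler symplectic variety is called \emph{irreducible} if the
symplectic form generates the algebra of reflexive forms on every
quasi-\'etale cover. For the projective case of the following lemma,
compare \cite[Remark 1.2]{Ma} and \cite[\S 4]{KL}.

\begin{lemma}\label{irreducible}
Let $X$ be irreducible symplectic of dimension $2n$ and
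$f:X\dashrightarrow S$ an almost holomorphic fibration with
$0<\dim S<2n$. Then the general fibre is Lagrangian.
\end{lemma}

\begin{proof}
Choose K\"ahler resolutions $(Y,\kappa)$ of $X$ and $(B',\eta)$ of $B$ such
that $h:Y\to B'$ is holomorphic. Let $F$ be a general fibre of $h$. The
space $H^2(Y,K_Y)$ is dual to $H^{2n-2}(Y,\OO_Y)=\C\bar\omega^{n-1}$. Both
$h^*\eta\wedge\kappa\wedge\omega^{n-1}$ and $\omega^n\wedge\bar\omega$ pair
non-trivially with $\bar\omega^{n-1}$, by pointwise positivity. So their
classes are non-zero multiples of each other. The first class vanishes on
$h^{-1}(V)$, where $V\subset B^\circ$ is a small ball around $h(F)$. Since
$f$ is almost holomorphic, $h^{-1}(V)$ is a resolution of an open subset
of $X$. By \eqref{qis}, $\bar\omega$ is $\dbar$-exact on $h^{-1}(V)$.
Hodge theory on $F$ gives $\omega|_F=0$.

Put $m=\dim F$. The direct image $\beta=h_*(\omega\wedge\kappa^m)$ is a
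closed current of type $(2,0)$, hence a holomorphic form on $B'$. Its pull
back is a multiple of $\omega$ and is everywhere degenerate, so $\beta=0$.
For holomorphic functions $a,a'$ on $V$, the bracket $\{a,a'\}$ is
holomorphic by normality and thus constant on the compact fibres. Hence
the Hamiltonian vector fields $w,w'$ of $a,a'$ project to vector fields on
$V$. The forms $\omega$, $\iota_w\omega$ and $\iota_{w'}\omega$ vanish on
$F$. So the value of $\beta$ on the projections of $w$ and $w'$ is
$\pm\{a,a'\}\int_F\kappa^m$. Therefore $\{a,a'\}=0$, and $F$ is also
coisotropic.
\end{proof}

\begin{lemma}\label{product}
Let $X_1$ and $X_2$ be normal compact K\"ahler varieties, and assume that a
resolution of $X_1$ has $b_1=0$. Then every almost holomorphic fibration
$f$ of $X_1\times X_2$ has the same general fibres as a product
$f_1\times f_2$ of almost holomorphic fibrations of the factors.
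\end{lemma}

\begin{proof}
Take K\"ahler resolutions $Y_i\to X_i$ and put $Y=Y_1\times Y_2$, with
projections $p_i$. Let $T$ be the closed positive current on $Y$ obtained
by pulling back a K\"ahler form of $B$. Let $F\subset Y$ be a general fibre
and $y=(y_1,y_2)\in F$. The current $T$ is smooth near $y$. So it has
restrictions $T_1$ to $Y_1\times\{y_2\}$ and $T_2$ to $\{y_1\}\times Y_2$,
and the currents $p_i^*T_i$ have restrictions to $F$. By the K\"unneth
formula, $T$ is cohomologous to $p_1^*T_1+p_2^*T_2$. As $T|_F=0$ and $F$ is
compact K\"ahler, both positive currents $p_i^*T_i|_F$ vanish.

This means that $f(\,\cdot\,,y_2)$ is constant on $p_1(F)$ near $y_1$, so
$p_1(F)\times\{y_2\}\subset F$. Since $y\in F$ was arbitrary,
$F=p_1(F)\times p_2(F)$. Hence its image in $X_1\times X_2$ is a product
too. Let $f_1$ and $f_2$ be the Stein factorizations of the restrictions
of $f$ to the two slices through a point of this image. Then $f$ and
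$f_1\times f_2$ are holomorphic and proper around a common fibre. By the
rigidity lemma they have the same fibres near it, and so the same general
fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By the decomposition theorem \cite[Theorem A]{BGL}, $X$ has a
quasi-\'etale cover $\tau:\widetilde X\to X$ which is a product of a
complex torus, irreducible symplectic varieties and irreducible
Calabi--Yau varieties. A Calabi--Yau factor of dimension at least three
has no reflexive forms of degree one or two, so it would lie in the kernel
of $\tau^*\omega$. Thus
\[
\widetilde X=X_0\times X_1\times\dots\times X_l
\]
with $X_0$ a torus and the other $X_i$ irreducible symplectic. By
Lemma \ref{product}, the Stein factorization of $f\circ\tau$ has the same
general fibres as a product of almost holomorphic fibrations $f_i$ of the
$X_i$.

Each $f_i$ has the same general fibres as an equidimensional holomorphic
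map $g_i:X_i\to B_i$ onto a normal variety. Indeed, small translates of a
general fibre of $f_0$ are again fibres by the rigidity lemma, so $g_0$ is
the quotient by a subtorus. For $i>0$, either $f_i$ is constant or
bimeromorphic, or Lemma \ref{irreducible} and
Corollary \ref{global}\,(1) apply. Put
$\tilde g=\prod g_i:\widetilde X\to\widetilde B=\prod B_i$. This map is
proper and open, so the limit fibres of $f$ are the images under $\tau$ of
the fibres of $\tilde g$. Hence each point of $X$ lies on only finitely
many limit fibres. So $e$ is finite and bimeromorphic, which proves (1).

For (2) we may assume that $D_S$ is effective. The meromorphic map
$\widetilde B\dashrightarrow S$ is holomorphic in codimension one, and
$\tilde g$ is equidimensional. So $\tau^*f^*D_S=\tilde g^*D$ for an
effective Weil divisor $D$ on $\widetilde B$. For $i>0$, a resolution of
$B_i$ has $b_1=0$. By the seesaw principle on the product of the
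resolutions, $D$ is linearly equivalent to a sum of pull backs of Weil
divisors $D_i$ on the $B_i$. Restricting $D$ to general slices, we may take
the $D_i$ effective.

An effective divisor on the torus $B_0$ is semiample. For $i>0$ the fibres
of $g_i$ are Lagrangian, because those of $\tilde g$ are. The base of such
a fibration is projective and $\Q$-factorial of Picard number one
\cite[Theorem 2.10]{KL}, so $D_i$ is zero or ample. Hence a multiple of
$\tau^*f^*D_S$ is Cartier and base point free. Given $x\in X$, choose a
member of its linear system which avoids the finite set $\tau^{-1}(x)$. Its
push-forward avoids $x$ and is linearly equivalent to a fixed positive
multiple of $f^*D_S$. That multiple is therefore Cartier and base point
free.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BGL]{BGL} B.~Bakker, H.~Guenancia and C.~Lehn,
\emph{Algebraic approximation and the decomposition theorem for K\"ahler
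Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

\bibitem[BM]{BM} D.~Barlet and J.~Magn\'usson, \emph{Complex analytic
cycles I}, Grundlehren Math. Wiss. \textbf{356}, Springer, 2019.

\bibitem[BV]{BV} D.~Barlet and J.~Varouchas, \emph{Fonctions holomorphes
sur l'espace des cycles}, Bull. Soc. Math. France \textbf{117} (1989).

\bibitem[Be]{Be} A.~Beauville, \emph{Symplectic singularities}, Invent.
Math. \textbf{139} (2000).

\bibitem[BiM]{BiMi} E.~Bierstone and P.~Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum strata
of a local invariant}, Invent. Math. \textbf{128} (1997).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bo]{Bo} F.~Bogomolov, \emph{On the cohomology ring of a simple
hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal.
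\textbf{6} (1996).

\bibitem[BG]{BG} S.~Boucksom and V.~Guedj, \emph{Regularizing properties
of the K\"ahler--Ricci flow}, in Lecture Notes in Math. \textbf{2086},
Springer, 2013.

\bibitem[COP]{COP} F.~Campana, K.~Oguiso and T.~Peternell,
\emph{Non-algebraic hyperk\"ahler manifolds}, J. Differential Geom.
\textbf{85} (2010).

\bibitem[DHP]{DHP} O.~Das, C.~Hacon and M.~P\u{a}un, \emph{On the
$4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math.
\textbf{443} (2024).

\bibitem[EM]{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ
conjecture}, arXiv:2610.12277.

\bibitem[Fr]{Fr} D.~Freed, \emph{Special K\"ahler manifolds}, Comm. Math.
Phys. \textbf{203} (1999).

\bibitem[Fu]{Fu} O.~Fujino, \emph{Minimal model program for projective
morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[GR]{GR} H.~Grauert and R.~Remmert, \emph{Plurisubharmonische
Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956).

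\bibitem[GLR1]{GLR1} D.~Greb, C.~Lehn and S.~Rollenske, \emph{Lagrangian
fibrations on hyperk\"ahler manifolds -- on a question of Beauville}, Ann.
Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[GLR2]{GLR2} D.~Greb, C.~Lehn and S.~Rollenske, \emph{Lagrangian
fibrations on hyperk\"ahler fourfolds}, arXiv:1110.2680.

\bibitem[HLX]{HLX} C.~Hacon, Y.~Li and L.~Xie, \emph{Fujiki class
$\mathcal C$ varieties and a K\"ahler criterion}, arXiv:2608.20588.

\bibitem[KL]{KL} L.~Kamenova and C.~Lehn, \emph{Non-hyperbolicity of
holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique
\textbf{9} (2025), Article 22.

\bibitem[KS]{KS} S.~Kebekus and C.~Schnell, \emph{Extending holomorphic
forms from the regular locus of a complex space to a resolution of
singularities}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[LLX]{LLX} Y.~Liu, Z.~Liu and C.~Xu, \emph{Irreducible symplectic
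varieties with a large second Betti number}, arXiv:2410.01566.

\bibitem[Ma]{Ma} D.~Matsushita, \emph{On almost holomorphic Lagrangian
fibrations}, Math. Ann. \textbf{358} (2014); numbering as in
arXiv:1209.1194.

\bibitem[OA]{OA} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture},
preprint, 2026, github.com/openai/math.

\bibitem[Sa]{Sa} G.~Sacc\`a, \emph{Compactifying Lagrangian fibrations},
arXiv:2411.06505.

\bibitem[Sc]{Sc} M.~Schwald, \emph{Fujiki relations and fibrations of
irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique
\textbf{4} (2020), Article 7.

\bibitem[Ta]{Ta} K.~Takegoshi, \emph{Relative vanishing theorems in
analytic spaces}, Duke Math. J. \textbf{52} (1985).

\bibitem[Va]{Va} J.~Varouchas, \emph{K\"ahler spaces and proper open
morphisms}, Math. Ann. \textbf{283} (1989).

\end{thebibliography}

\end{document}
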